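\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}

\begin{document}
\title[Anosov diffeomorphisms of the Euclidean plane]{A fixed point free Anosov diffeomorphism of the Euclidean plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a real analytic diffeomorphism of the plane which is Anosov for the Euclidean metric, has no fixed point, and is not topologically conjugate to a translation. The map and its inverse have bounded derivatives of every order. Without these bounds, smooth examples exist for every complete metric on the plane.
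\end{abstract}

\maketitle

\section{Introduction}

W. White \cite{W} found a complete Riemannian metric on the plane for which a translation is Anosov. This led P. Mendes \cite{Me} to conjecture that every orientation preserving Anosov diffeomorphism of the plane is topologically conjugate to a translation or to a hyperbolic linear map. S. Matsumoto \cite{Ma} gave a fixed point free $C^1$ counterexample. In both constructions the metric is made to fit the map. Here we show that the conjecture already fails for the Euclidean metric, even under bounds on all derivatives. Since the metric will be prescribed, we include it in the terminology.

\begin{definition}
Let $m$ be a complete continuous Riemannian metric on $\R^2$. A $C^1$ diffeomorphism $F$ is {\em Anosov for $m$} if it preserves two transverse continuous foliations with $C^1$ leaves, whose tangent line fields $E^u$, $E^s$ satisfy
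\begin{equation}\label{hyp}
\begin{aligned}
\Abs{DF^n(v)}_m&\geq C^{-1}e^{\lambda n}\Abs{v}_m &&(v\in E^u),\\
\Abs{DF^n(v)}_m&\leq Ce^{-\lambda n}\Abs{v}_m &&(v\in E^s)
\end{aligned}
\end{equation}
for some $C,\lambda>0$ and all $n\geq0$.
\end{definition}

\medskip
{\sc Main Theorem}. {\em There is an orientation preserving real analytic diffeomorphism $F$ of $\R^2$ such that
\begin{enumerate}
\item $F$ is Anosov for the Euclidean metric,
\item $D^kF$ and $D^k(F^{-1})$ are bounded on $\R^2$ for every $k\geq1$,
\item $F$ has no fixed point and is not topologically conjugate to a translation.
\end{enumerate}
Moreover, every $C^1$ map $F'$ for which $\sup(\abs{F'-F}+\abs{DF'-DF})$ is small enough is a diffeomorphism satisfying {\rm(1)} and {\rm(3)}.}

\medskip
If we give up (2), the metric can be arbitrary.

\begin{theorem}\label{any}
For every complete continuous Riemannian metric $m$ on $\R^2$, there is a fixed point free $C^\infty$ diffeomorphism which is Anosov for $m$ and is not topologically conjugate to a translation. These diffeomorphisms can all be taken in one $C^\infty$ conjugacy class.
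\end{theorem}

J. Groisman and Z. Nitecki \cite{GN} established the conjecture for time one maps of $C^1$ flows. Z. Li, A. Rojas and S. Roma\~na \cite{LRR} showed that every fixed point free affine diffeomorphism of $\R^n$, $n\geq2$, is Anosov for some complete metric, but never for one comparable to the Euclidean metric. S. Ben Ovadia and J. DeWitt \cite{BD} introduced {\em uniform} Anosov diffeomorphisms of open surfaces, for which the geometry, the splitting and the derivative are uniformly controlled. They point out that White's metric has unbounded curvature and that the work on the Mendes conjecture involves no such control. Our example is uniform in their sense: as we recall in Section 6, (1) and (2) force the splitting to be uniformly continuous, with angle bounded below.

We take the overall picture from \cite{Ma}: a map, reversed by a reflection, which shifts two rows of half strips in opposite directions. As in \cite{Ma}, we also disregard a bounded number of steps of each orbit when checking \eqref{hyp}. In Section 2 we construct such a map $G$, choosing the widths of the strips so that the resulting metric is bi-Lipschitz to the Euclidean plane. Section 3 provides an invariant splitting. At this stage both directions are contracted near certain attracting half lines. In Section 4 we correct this, multiplying the metric by a small negative power of the distance to these lines, truncated at a scale which shrinks along orbits. In Section 5 this factor is realized by a diffeomorphism which crumples the lines into approximate snowflake curves. That step is a smooth, truncated form of a theorem of M. Romney and V. Vellis \cite{RV}, by which the Grushin metric $\abs{y}^{-2\beta}(dx^2+dy^2)$, $0<\beta<\frac12$, is bi-Lipschitz to the Euclidean plane. The Main Theorem is proved in Section 6, and Theorem \ref{any} in Section 7.

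\section{Construction of the diffeomorphism}

\begin{notation}
Fix a nondecreasing $C^\infty$ function $\chi$ which is $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. Fix an even convex $C^\infty$ function $v\mapsto\br v$, equal to $1$ for $\abs v\leq\frac12$ and to $\abs v$ for $\abs v\geq2$. Thus $\max(1,\abs v)\leq\br v\leq1+\abs v$ and $\abs{\br v'}\leq1$. Let $\sigma(x,y)=(x,-y)$.

The construction depends on a large number $N\in2\pi\N$, to be fixed in Lemma \ref{model}, and on a number $\eta>0$ which is sufficiently small in terms of $N$. Put
$$\beta=\eta/2,\qquad \epsilon=\eta^2/8.$$
The constants in $O(\cdot)$ may depend on $N$ but not on $\eta$. Those in $\lesssim$ and $\asymp$ may depend on $N$, $\eta$ and the order of a derivative, but never on the point or the time.
\end{notation}

Define functions of $(x,y)\in\R^2$ by
$$c=e^{\eta\br x},\qquad z=y/c,\qquad W=c\,\br{\epsilon z}^{1/2}.$$
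Then $W\geq c\geq1$, and $W=c$ where $\abs z\leq1/\eta$. With $w=\br{\cdot}^{1/2}$ we have
\begin{equation}\label{Wy}
\partial_y^jW=c^{1-j}\epsilon^jw^{(j)}(\epsilon z),\qquad
\abs{w^{(j)}(v)}\lesssim\br v^{1/2-j}.
\end{equation}
On functions of $c$ and $z$, the operator $\partial_x$ acts as $\eta\br x'(c\partial_c-z\partial_z)$. Hence
\begin{equation}\label{W}
\abs{W_x}\leq\eta W,\quad \abs{W_y}\leq\epsilon/2,\quad \abs{yW_y}\leq W/2,\quad
\abs{\partial_x^i\partial_y^jW}\lesssim W^{1-j}.
\end{equation}
We shall use two conformally equivalent metrics,
$$\bar g=dx^2+W^{-2}dy^2,\qquad g=W^2\bar g=W^2dx^2+dy^2.$$

Next we define functions $P,Q$ of $(x,z,t)$. For $z\geq0$ put $u=x-Nt$ and
$$P=N\chi(z)+\chi(z-1)\sin2u,\qquad Q=3-2\chi(z-2)(1+\cos u).$$
Extend them by $P(x,-z,-t)=-P(x,z,t)$ and $Q(x,-z,-t)=Q(x,z,t)$. They are smooth, $2\pi$-periodic in $x$, $1$-periodic in $t$, and locally independent of $z$ for $\abs z>3$. Their partial derivatives will always refer to the variables $(x,z,t)$.

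Consider the differential equation
\begin{equation}\label{ode}
\dot x=P,\qquad \dot y=WQ-2\epsilon c\br z.
\end{equation}
Its solutions exist for all time, because $\dot x$ is bounded and $\dot y$ grows at most linearly in $y$. Let $G$ be the map from time $0$ to time $1$. It is an orientation preserving $C^\infty$ diffeomorphism. The reflection $(x,y,t)\mapsto(x,-y,-t)$ sends solutions to solutions, so $G^{-1}=\sigma G\sigma$. Along solutions we have
\begin{gather}
\dot z=(W/c)Q-2\epsilon\br z-\eta\br x'Pz=Q+O(\eta\br z),\label{zdot}\\
\dot W/W=O(\eta).\label{Wdot}
\end{gather}
For \eqref{Wdot}, use \eqref{W} and the fact that $c\br z=\abs y$ wherever $W_y\neq0$.

In particular $\dot z\geq2$ in the band $\abs z\leq2$. So a solution which meets the band crosses it once, in time at most $2$. Above the band,
\begin{equation}\label{udot}
\dot u=\sin2u.
\end{equation}
Thus either $u$ is a constant in $\pi\Z$, or $\cot u$ is a constant multiple of $e^{-2t}$.

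\begin{lemma}\label{top}
{\rm(1)} $G$ has no bounded orbit.

{\rm(2)} There is a compact set $K$ such that $G^{2n}(K)\cap K\neq\emptyset$ for all $n\geq1$.

{\rm(3)} The iterates of $B=[0,\infty)\times[-1,1]$ form a locally finite family.
\end{lemma}

\begin{proof}
We have $\dot x\geq N-1$ for $z\geq1$, and $\dot x\leq1-N$ for $z\leq-1$. Every solution eventually stays in one of these two regions, which gives (1). A solution starting in $B$ lies in the first region for $t\geq1$ and in the second for $t\leq-1$. Hence $G^n(B)\subset\{x\geq\abs n-2N\}$, which gives (3).

Let $K=\{x=0,\ \abs z\leq3\}$. The solution starting at $p=(x_0,0)$ has $z\geq2$ at time $1$, and $u(1)-x_0$ is a bounded continuous function of $x_0$. So we can choose $x_0$ with $u(1)=-Nn\in2\pi\Z$. By \eqref{udot}, $u=-Nn$ from the moment the solution leaves the band. For this value of $u$ we have $Q=-1$ at $z=3$, so $z$ remains in $[2,3]$ by \eqref{zdot}. Since $x(n)=0$, we get $G^n(p)\in K$. Also $G^{-n}(p)=\sigma G^n(p)\in K$.
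\end{proof}

By (1) and (2), $G$ is fixed point free and is not conjugate to a translation.

\section{The invariant splitting}

We compare \eqref{ode} with the model equation $\dot x=P$, $\dot z=Q$, which does not involve $\eta$. In the coordinates $(x,\arctan z)$ the model extends smoothly to the compact annulus
$$\A=\R/2\pi\Z\times[-\infty,\infty],$$
with invariant boundary circles. So do the coefficients of the linear system
\begin{equation}\label{lin}
\dot\xi=P_x\xi+P_z\zeta,\qquad \dot\zeta=Q_x\xi+Q_z\zeta.
\end{equation}
Let $T:\A\to\A$ be the time one map of the model. Let $A(q)$ be the time one matrix of \eqref{lin} along the trajectory starting at $q$. To {\em normalize} a matrix is to divide it by the square root of its determinant. A {\em normalized solution} is obtained by applying the normalized fundamental matrix to a constant vector.

We use the following form of a theorem of Sacker and Sell; see \cite{DFLY}.

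\begin{theorem}\label{SS}
Consider a continuous ${\rm SL}(2,\R)$ cocycle over a homeomorphism of a compact metric space. Suppose that no nonzero vector has a bounded two-sided orbit. Then there is a continuous invariant splitting into two line fields, one expanded and the other contracted at a uniform exponential rate.
\end{theorem}

\begin{lemma}\label{model}
If $N$ is large, then along no trajectory in $\A$ does \eqref{lin} have a nonzero normalized solution which is bounded on $\R$.
\end{lemma}

\begin{proof}
In the forward invariant region $2\leq z\leq\infty$, normalized solutions satisfy
$$\dot\xi=\alpha\xi,\qquad\dot\zeta=Q_x\xi-\alpha\zeta,\qquad \frac{d}{dt}(\xi\zeta)=Q_x\xi^2,$$
where $\alpha=\cos2u-\frac12Q_z\geq\cos2u$ and $Q_x=2\chi(z-2)\sin u$. By periodicity and the symmetry $(u,\xi)\mapsto(-u,-\xi)$, we may assume $0\leq u\leq\pi$. Then $Q_x\geq0$.

We claim that a nonzero normalized solution which is bounded in the future satisfies
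\begin{equation}\label{slope}
\abs\xi\leq e^8\abs\zeta\quad\mbox{whenever } z\geq2.
\end{equation}
If $u\in\{0,\pi\}$, then $\alpha\geq1$, so $\xi=0$. Let $0<u<\pi$, and suppose $z(t_0)\geq2$. Let $t_1\geq t_0$ be the first time at which $\abs{\cos u}\leq\frac14$. From then on $Q\geq\frac12$. So for $t\geq t_1+2$ we have $z\geq3$, $Q_x\geq1$ and $\alpha\leq-\frac78$. It follows that $\xi\to0$, and that $\xi\neq0$, since otherwise $\zeta$ would be unbounded. Now $\alpha\geq-1$ always, and $\alpha\geq0$ for $t_0\leq t\leq t_1-1$ by \eqref{udot}. Hence $\abs\xi\geq e^{-4}\abs{\xi(t_0)}$ on $[t_0,t_1+3]$, and
$$-\xi(t_0)\zeta(t_0)=\int_{t_0}^\infty Q_x\xi^2\,dt\geq e^{-8}\xi(t_0)^2>0.$$
This proves \eqref{slope}.

Suppose now that a nonzero normalized solution is bounded on $\R$. First let the trajectory stay in $z\geq2$. If $u\in\{0,\pi\}$, then $\xi=0$ and $\zeta$ is unbounded in the past. If $0<u<\pi$, then $\xi\zeta$ is negative and nondecreasing, so $\abs\xi$ is bounded away from $0$ and $\infty$ in the past. This contradicts $\dot\xi=\alpha\xi$. Indeed, if $u\neq\pi/2$, then $\liminf_{t\to-\infty}\alpha\geq1$. If $u=\pi/2$, then $Q\geq1$ forces $z=\infty$, and so $\alpha=-1$. Trajectories staying in $z\leq-2$ are excluded by reflection.

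Any other trajectory crosses the band $\abs z\leq2$, with $\dot z=3$. By \eqref{slope} and its mirror image, $\theta=\xi/\zeta$ satisfies $\abs\theta\leq e^8$ at $z=\pm2$. In the band, $Q$ is constant and $\dot\theta=P_x\theta+P_z$. For $1\leq\abs z\leq2$ these coefficients are bounded independently of $N$. So $\abs\theta\leq M$ at $z=\pm1$, with $M$ independent of $N$. For $\abs z\leq1$ the function $P$ depends only on $z$, and $\theta$ increases by $2N/3$ across this region. This is impossible if $N>3M$.
\end{proof}

From now on $N$ is fixed.

\begin{lemma}\label{split}
There is a continuous $DG$-invariant splitting $E^u\oplus E^s$ with the following property. For any metric conformal to $\bar g$ and any $n\geq0$, the norms of $DG^n$ on $E^u$ and on $E^s$ are comparable, with uniform constants, to the larger and the smaller singular value of $DG^n$, respectively.
\end{lemma}

\begin{proof}
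In the $\bar g$-orthonormal frame $(\partial_x,W\partial_y)$, the variational equation of \eqref{ode} has the matrix
\begin{equation}\label{var}
\begin{pmatrix}
P_x-\eta\br x'zP_z&P_z\\
Q_x+O(\eta)&\ Q_z+W_yQ-2\epsilon\br z'-\dot W/W
\end{pmatrix}.
\end{equation}
Here we used that $\abs z\leq3$ and $W=c$ on the supports of $P_z$ and $Q_z$. This matrix differs from that of \eqref{lin} by $O(\eta)$. Let $\Pi:\R^2\to\A$ send $(x,y)$ to $(x,z)$. By \eqref{zdot}, $\Pi$ maps solutions of \eqref{ode} to curves which solve the model equation up to $O(\eta)$, in the coordinates $(x,\arctan z)$. Gronwall's inequality gives, uniformly in $p$,
\begin{equation}\label{close}
{\rm dist}(\Pi G(p),T\Pi(p))=O(\eta),\qquad DG(p)=A(\Pi(p))+O(\eta),
\end{equation}
where $DG$ is written in the above frame.

By Lemma \ref{model}, Theorem \ref{SS} applies to the normalization of $A$. Take a continuous inner product on $\A\times\R^2$ for which the two line fields are orthogonal and are expanded and contracted at every step. The cones of half angle $\pi/4$ about the first line field are mapped strictly into each other by the normalized $A$, and their vectors are expanded. The same holds for the second line field and the inverse. By compactness, these properties persist uniformly when $A(q)$ is replaced by a nearby matrix and $T(q)$ by a nearby point.

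Thus, by \eqref{close}, they hold for the normalized $DG$ and the cones pulled back by $\Pi$. The cone criterion \cite[Section 6.2]{KH} gives a continuous invariant splitting, with $\bar g$-angle bounded below, such that the normalized $DG$ uniformly expands $E^u$ and contracts $E^s$. The assertion on singular values follows for $\bar g$, and it is unaffected by a conformal change.
\end{proof}

\section{A metric for which $G$ is hyperbolic}

In the space of $(x,y,t)$, consider the regions
$$U=\{z\geq2,\ \cos2u\geq\tfrac12\},\qquad V=\{z\geq3,\ \abs{\cos u}\leq\tfrac14\},$$
and their images $U^*$, $V^*$ under $(x,y,t)\mapsto(x,-y,-t)$. By \eqref{zdot}, $\dot z\geq\frac14$ where $2\leq z\leq3$ and $\abs{\cos u}\leq\frac14$. Together with \eqref{udot}, this shows that $V$ is forward invariant. It also shows that a solution in $\{z\geq2\}\setminus U$ never enters $U$ and reaches $V$ within time $5$. Thus we have the following.

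\begin{lemma}\label{time}
A solution lies in each of $U,V,U^*,V^*$ during a single, possibly empty, interval of time. It spends a total time of at most $12$ outside these regions.
\end{lemma}

Put $\kappa=\eta N+2\epsilon\leq\frac14$. For $y>0$ define
$$d=\abs{\cos u},\qquad \rho_1=(e^{\eta x}y)^{-1/2},\qquad\rho_2=\max(\kappa^{-1}-z,0),$$
$$R=8d+\rho_1+\rho_2,\qquad r=\min(1,R).$$
Extend $r$ by $r(x,-y,-t)=r(x,y,t)$ and $r(x,0,t)=1$. It is continuous, $1$-periodic in $t$, and equal to $1$ outside $V\cup V^*$. On $V$ we have $\rho_1\leq1$ and $\rho_2\leq\kappa^{-1}$, so $r\asymp R$ there.

\begin{lemma}\label{decay}
Along a solution in $V$, we have $-\eta^{-1}R\leq\dot R\leq-\eta R$ at almost every time.
\end{lemma}

\begin{proof}
First, $\dot d=-2d\sin^2u$ lies in $[-2d,-d]$. Next,
$$-2\dot\rho_1/\rho_1=\eta(N+\sin2u)+WQ/y-2\epsilon.$$
On $V$ we have $0<W/y\leq1$ and $\frac12\leq Q\leq\frac32$. Hence $-\rho_1\leq\dot\rho_1\leq-\eta\rho_1$.

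Where $z\leq\kappa^{-1}$ we have $\eta z\leq1/N$ and $W=c$. There \eqref{zdot} reads
$$\dot z=\kappa\rho_2-2\cos u-\eta z\sin2u+J,\qquad J=\eta z(1-\br x')(N+\sin2u).$$
The term $J$ lies in $[0,4]$ and vanishes for $x\geq2$. For $x\leq2$,
$$\rho_1=(e^{\eta(x+\br x)}z)^{-1/2}\geq(e^{4\eta}z)^{-1/2}\geq\eta^{1/2}.$$
Therefore
$$-\kappa\rho_2-4d-4\eta^{-1/2}\rho_1\leq\dot\rho_2\leq-\kappa\rho_2+4d.$$
This also holds at almost every time at which $\rho_2=0$. Adding the three estimates, we get
$$-20d-(1+4\eta^{-1/2})\rho_1-\kappa\rho_2\leq\dot R\leq-4d-\eta\rho_1-\kappa\rho_2.$$
The lemma follows because $\eta$ is small.
\end{proof}

From now on, $r$ as a function on the plane means $r(x,y,0)$. Lemma \ref{decay} and its mirror image give $r\circ G\asymp r$. Define
$$\hat g=r^{-2\beta}g.$$

\begin{lemma}\label{hyperbolic}
The map $G$ satisfies \eqref{hyp} for the metric $\hat g$ and the splitting of Lemma \ref{split}, with $\lambda=\epsilon/2$.
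\end{lemma}

\begin{proof}
By \eqref{var}, in the region $z\geq2$ the variational equation is lower triangular in the $g$-orthonormal frame $(W^{-1}\partial_x,\partial_y)$. Its entries are bounded, and the diagonal ones are
$$a=2\cos2u+O(\eta),\qquad b=Q_z+W_yQ-2\epsilon.$$
Recall that $Q_z\leq0$ and $\abs{W_yQ}\leq3\epsilon/2$.

On $U$ we have $r=1$, $a\geq\frac12$ and $b\leq-\epsilon/2$.

On $V$ we have $Q_z=0$, so $a\leq-\frac32$ and $b\geq-7\epsilon/2$. There we may use $R^{-2\beta}g$ in place of $\hat g$. This adds $-\beta\dot R/R$ to both diagonal entries, and by Lemma \ref{decay} the added term lies in $[4\epsilon,\frac12]$. The new entries satisfy $a\leq-1$ and $b\geq\epsilon/2$.

In either region, $a-b$ has constant sign and $\abs{a-b}\geq\frac12$. By variation of constants, the fundamental matrix over a time interval spent in that region has norm comparable to $\exp\int\max(a,b)$. Its determinant is $\exp\int(a+b)$, so its smaller singular value is comparable to $\exp\int\min(a,b)$. For an interval of length $n$, the two singular values are therefore $\gtrsim e^{\epsilon n/2}$ and $\lesssim e^{-\epsilon n/2}$. The same bounds hold in $U^*$ and $V^*$, since the reflection replaces singular values by their reciprocals. By Lemma \ref{split}, \eqref{hyp} holds for orbit segments whose solution stays in one of the four regions.

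By Lemma \ref{time}, any orbit segment consists of at most four such segments and a bounded number of further steps. Each further step contributes a bounded factor, by \eqref{var}, \eqref{Wdot} and $r\circ G\asymp r$.
\end{proof}

\begin{lemma}\label{r}
The function $r$ is Lipschitz for $\bar g$. Moreover $r\geq\min(1,8\abs{\cos x})$ and $Wr\gtrsim1$.
\end{lemma}

\begin{proof}
It suffices to work on $V\cap\{t=0\}$. There $\rho_1\leq1$, and $\log\rho_1$ has bounded derivatives along $\partial_x$ and $W\partial_y$. So does $z$, where $z\leq\kappa^{-1}$. This proves the first assertion, and the second is clear. Finally $W\geq1$, and $W\geq(\epsilon cy)^{1/2}$ with $c\geq e^{\eta x}$, so that $W\rho_1\geq\epsilon^{1/2}$.
\end{proof}

\section{Making the metric Euclidean}

\begin{definition}
A $C^\infty$ diffeomorphism $h$ between plane domains is {\em tame from $m$ to $m'$} if $Dh(p)^{-1}$ and each $D^kh(p)$, $k\geq1$, have norms bounded independently of $p$. Here $D^kh(p)$ is the ordinary derivative, viewed as a multilinear map. Its norm is computed with $m_p$ on the source and $m'_{h(p)}$ on the target.
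\end{definition}

\begin{remark}\label{scale}
By the chain rule, compositions and inverses of tame maps are tame. If $h$ is tame from $m$ to $m'$ and $\theta'\circ h\asymp\theta\gtrsim1$, then $h$ is tame from $\theta^2m$ to $(\theta')^2m'$. Indeed, the norm of $D^kh$ is multiplied by a factor comparable to $\theta^{1-k}$.
\end{remark}

\begin{lemma}\label{Gtame}
The map $G$ is tame from $\hat g$ to $\hat g$.
\end{lemma}

\begin{proof}
For $i+j\geq1$, the derivatives $\partial_x^i\partial_y^j$ of the two right hand sides of \eqref{ode} are $\lesssim W^{-j}$ and $\lesssim W^{1-j}$, respectively. For $\abs z\leq3$ this holds because $W=c$. For $\abs z\geq3$ it follows from \eqref{W}, since $P,Q$ do not depend on $y$ and $c\br z=\abs y$.

Given $p$, make the linear change of variable $y\mapsto y/W(p)$. By \eqref{Wdot}, each spatial derivative of positive order of the vector field is then bounded along the solution from $p$, for $0\leq t\leq1$, uniformly in $p$. The variational equations of all orders show that $G$ is tame from $\bar g$ to $\bar g$. Now apply Remark \ref{scale} with $\theta=\theta'=Wr^{-\beta}$.
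\end{proof}

\begin{lemma}\label{Psi}
Let $X(x,y)=\int_0^xW(v,y)\,dv$. Then $\Psi(x,y)=(X(x,y),y)$ is a diffeomorphism of $\R^2$, tame from $g$ to the Euclidean metric.
\end{lemma}

\begin{proof}
It is a diffeomorphism because $W\geq1$. For $j\geq1$, \eqref{Wy} shows that $\partial_y^jW$ vanishes for $\abs z\leq1$ and is $\lesssim\abs z^{-1/2}$ elsewhere. Since $c(v)\asymp e^{\eta\abs v}$,
$$\abs{\partial_y^jX}\lesssim\int_{\{c(v)\leq\abs y\}}\bigl(c(v)/\abs y\bigr)^{1/2}dv\lesssim1.$$
For $i\geq1$, \eqref{W} gives $\abs{\partial_x^i\partial_y^jX}\lesssim W^{1-j}\leq W^i$. These are the required bounds on $D^k\Psi$. In orthonormal frames $D\Psi$ has determinant $1$, so its inverse is bounded too.
\end{proof}

It remains to remove the factor $r^{-2\beta}$. We do this first on the strip $S=\{x+iy\in\C\mid\abs y\leq1\}$, using a curve of von Koch type and an extension of Beurling--Ahlfors type.

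\begin{lemma}\label{snow}
There is $\beta_0>0$ with the following property. Let $0<\beta\leq\beta_0$, and let $r$ be any positive $L$-Lipschitz function on $S$ with $\abs y\leq r\leq1$. Then there is a $C^\infty$ diffeomorphism $H$ of $S$, equal to the identity for $\abs y\geq\frac12$, such that
$$\abs{H-{\rm id}}\leq C_0,\qquad\abs{(DH)^{-1}}\leq C_0r^\beta,\qquad\abs{D^kH}\leq C_kr^{1-\beta-k}\quad(k\geq1).$$
The constants $C_k$ depend only on $k$ and $L$.
\end{lemma}

\begin{proof}
In this proof, $M_k$ denotes constants depending only on $k$. Assume $\beta\leq\frac12$, and define $a>0$ by $1+a^2=16^\beta$.

\smallskip
(I) {\sc The curve}. For $n\geq0$ put
$$p_n(x)=\prod_{j=0}^{n-1}\bigl(1+ia\,{\rm sgn}\cos(2\pi4^jx)\bigr),\qquad\Gamma_n(x)=\int_0^xp_n(v)\,dv.$$
On each interval $(l4^{-n},(l+1)4^{-n})$, $l\in\Z$, the function $p_n$ is constant of modulus $4^{\beta n}$, and $p_{n+1}-p_n$ has mean zero. Hence $\abs{\Gamma_{n+1}-\Gamma_n}\leq a4^{(\beta-1)n}$. So $\Gamma=\lim\Gamma_n$ exists, and $\abs{\Gamma-\Gamma_n}\leq2a4^{(\beta-1)n}$.

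The $j$th factor of $p_n$ jumps only at odd multiples of $4^{-j-1}$, so no two factors jump at the same point. The values of $p_n$ on adjacent intervals thus differ by at most $2a4^{\beta n}$. Given $x_0$ and $n$, let $\Lambda$ be the affine function which agrees with $\Gamma_n$ on one of these intervals whose closure contains $x_0$. Then
\begin{equation}\label{flat}
\abs{\Lambda'}=4^{\beta n},\qquad\abs{\Gamma(x)-\Lambda(x)}\leq4a4^{(\beta-1)n}\quad\mbox{for }\abs{x-x_0}\leq4^{-n}.
\end{equation}

\smallskip
(II) {\sc Smoothing}. Let $\varphi$ be an even $C^\infty$ function supported in $[-1,1]$, with integral $1$. Let $\psi$ be a smooth cutoff, equal to $1$ on $(0,\frac13]$ and to $0$ on $[\frac12,\infty)$. For $s>0$ put
$$\gamma(x,s)=x+\frac{\psi(s)}s\int(\Gamma(v)-v)\,\varphi\Bigl(\frac{x-v}s\Bigr)dv.$$
Consider a point $(x_0,s_0)$ with $4^{-n-1}<s_0\leq4^{-n}$, $n\geq0$, and take $\Lambda$ as in \eqref{flat}. Near this point $\gamma=\Lambda+f$, where
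$$f(x,s)=\frac{\psi(s)}s\int(\Gamma(v)-\Lambda(v))\,\varphi\Bigl(\frac{x-v}s\Bigr)dv.$$
For $n=0$ this holds because $\Lambda(x)=x$. For $n\geq1$ it holds because $\psi=1$ and the convolution preserves affine functions. Differentiating the kernel and using \eqref{flat}, we obtain
\begin{equation}\label{err}
\abs{D^kf(x_0,s_0)}\leq M_k\,a\,s_0^{1-\beta-k}\quad(k\geq0),\qquad
\tfrac12s_0^{-\beta}\leq\abs{\Lambda'}\leq s_0^{-\beta}.
\end{equation}

\smallskip
(III) {\sc Extension}. Let $\delta(x,y)$ be the distance in $\R^3$ from $(x,y,0)$ to the closed set $\{(v,0,r(v))\mid v\in\R\}$. Then $\delta>0$ and $\delta\geq\abs y$. On $S$ we have $r/(L+1)\leq\delta\leq(L+2)r$. The regularized distance theorem \cite[Chapter VI, Theorem 2]{St} gives a $C^\infty$ function $s(x,y)$ with
\begin{equation}\label{reg}
\delta\leq s\leq M_0\delta,\qquad\abs{D^ks}\leq M_ks^{1-k}.
\end{equation}
Define $H:\C\to\C$ by
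$$H(x+iy)=\gamma(x,s(x,y))+iy\,\gamma_x(x,s(x,y)),$$
where $\gamma_x$ is the derivative in the first variable. It is the identity where $s\geq\frac12$, in particular for $\abs y\geq\frac12$.

Near a point where $s\leq1$, $H$ is the sum of the complex affine map $\Lambda(x)+iy\Lambda'$ and the remainder $f+iyf_x$. By \eqref{err}, \eqref{reg} and $\abs y\leq s$, the $k$th derivative of the remainder at that point is at most $M_kas^{1-\beta-k}$. If $\beta$ is smaller than an absolute constant, then $M_1a\leq\frac14$. In that case $DH$ is invertible, with $\abs{(DH)^{-1}}\leq4s^\beta$. As $s$ and $r$ are comparable on $S$, this gives the stated derivative bounds.

Finally $H-{\rm id}$ is bounded, since $\abs{\gamma-x}\leq2a$ and $\abs{y\gamma_x}\leq2s^{1-\beta}$ where $s\leq1$. Thus $H$ is a proper local diffeomorphism of the plane, and hence a diffeomorphism. It preserves $S$, being the identity outside.
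\end{proof}

\begin{lemma}\label{H}
There is a diffeomorphism $H$ of $\R^2$ which is tame from $\hat g$ to $g$.
\end{lemma}

\begin{proof}
For $j\in\Z$ let $x_j=\pi/2+j\pi$. The strips $S_j=\{\abs{x-x_j}\leq1\}$ are disjoint, and $r=1$ outside them. The maps
$$\phi_j(x,y)=\int_0^y\frac{dv}{W(x_j,v)}+i(x-x_j)$$
send $S_j$ onto $S$. By \eqref{W} they are tame from $\bar g$ to the Euclidean metric, uniformly in $j$. By Lemma \ref{r}, the functions $r\circ\phi_j^{-1}$ satisfy the hypotheses of Lemma \ref{snow} with a common $L$, and we may assume $\beta\leq\beta_0$. Let $H_j$ be the resulting maps. Put $H=\phi_j^{-1}H_j\phi_j$ on $S_j$, and $H={\rm id}$ elsewhere.

By Lemma \ref{snow} and Remark \ref{scale}, $H$ is tame from $r^{-2}\bar g$ to $(r\circ H^{-1})^{2\beta-2}\bar g$. It moves points a bounded $\bar g$-distance, and $\log W$ is Lipschitz for $\bar g$ by \eqref{W}. Hence $W\circ H\asymp W$. Apply Remark \ref{scale} once more, with
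$$\theta=Wr^{1-\beta},\qquad\theta'=W\cdot(r\circ H^{-1})^{1-\beta}.$$
This is allowed because $\theta\geq Wr\gtrsim1$ by Lemma \ref{r}. The two metrics become $\hat g$ and $g$.
\end{proof}

\section{Final step}

We now prove the Main Theorem. Let
$$F_0=(\Psi H)\,G\,(\Psi H)^{-1}.$$
By Lemmas \ref{Gtame}, \ref{Psi} and \ref{H}, all derivatives of positive order of $F_0^{\pm1}$ are bounded. By Lemma \ref{hyperbolic}, $F_0$ satisfies \eqref{hyp} for the Euclidean metric along a continuous invariant splitting. It remains to integrate the splitting and to perturb, and both are now standard.

The angle of the splitting is bounded below, since a fixed large power of $DF_0$ is bounded and sends unit vectors of $E^u$ and $E^s$ to vectors whose lengths differ by at least $1$. The two line fields are uniformly continuous, being uniform limits of the most contracted directions of $DF_0^{\pm n}$. Choose $k$ such that $DF_0^k$ expands $E^u$ and contracts $E^s$ by a factor of at least $2$. On each line field use the norm $\prod_{j=0}^{k-1}\abs{DF_0^jv}^{1/k}$, and let $L_p$ be the matrix formed by continuous unit sections. Then $L_p^{\pm1}$ are bounded and uniformly continuous. The matrix
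$$\Delta_p=L_{F_0(p)}^{-1}DF_0(p)L_p$$
is diagonal, with entries of modulus $\geq2^{1/k}$ and $\leq2^{-1/k}$.

Let $F$ be a $C^1$ map with $\abs{F-F_0}+\abs{DF-DF_0}\leq\delta$ everywhere. For small $\delta$ it is a proper local diffeomorphism, hence a diffeomorphism, and it preserves orientation. Let $(p_n)_{n\in\Z}$ be any sequence with $\abs{F_0(p_n)-p_{n+1}}\leq\delta$, and consider the maps
$$v\mapsto L_{p_{n+1}}^{-1}\bigl(F(p_n+L_{p_n}v)-p_{n+1}\bigr).$$
On a small disc of fixed radius, and for small $\delta$, their derivatives are as close as we wish to $\Delta_{p_n}$. They move the origin by $\lesssim\delta$. This has two consequences.

First take $(p_n)$ to be an orbit of $F$. The cone criterion gives a continuous splitting for $F$ satisfying \eqref{hyp}. The Hadamard--Perron theorem \cite[Theorem 6.2.8]{KH} gives local stable and unstable $C^1$ curves of uniform size tangent to it. They consist of the points whose forward, respectively backward, orbits stay near the given one. As in the compact case, they are therefore the plaques of two invariant continuous foliations. So $F$ is Anosov for the Euclidean metric.

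Secondly, the operator $(v_n)\mapsto(v_{n+1}-\Delta_{p_n}v_n)$ on $\ell^\infty(\Z,\R^2)$ has a uniformly bounded inverse. By the contraction principle, every sequence $(p_n)$ as above stays within distance $1$ of an orbit of $F$. This applies to $F_0$ as well as to $F$. Hence each orbit of either map stays within distance $1$ of an orbit of the other. Properties (1) and (2) of Lemma \ref{top} thus pass from $F_0$ to $F$. So $F$ has no fixed point and is not conjugate to a translation.

Finally, let $F$ be the convolution of $F_0$ with a Gaussian of small variance. It is real analytic, and its derivatives of positive order are bounded. Since $DF_0$ and $D^2F_0$ are bounded, we can arrange that $\abs{F-F_0}+\abs{DF-DF_0}\leq\delta/2$. Then $(DF)^{-1}$ is bounded, and so are all derivatives of positive order of $F^{-1}$. The preceding discussion applies to $F$ and to all maps $\delta/2$-close to it. This proves the Main Theorem. \qed

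\section{Arbitrary complete metrics}

Let $m$ be a complete continuous metric on $\R^2$. To prove Theorem \ref{any} we only need to control lengths along $E^u$ and $E^s$. This can be done by Gromov's convex integration. We use the following case of its basic lemma on families of loops; see \cite[Section 2.4]{Gr} and \cite{DMN}.

\begin{lemma}\label{loop}
Let $O\subset\R^2$ and $\Omega\subset O\times\R^2$ be open, and let $w_0$ be a continuous section of $\Omega$ with compact support in $O$. Suppose that for every $p\in O$ the origin lies in the convex hull of the component of the fibre $\Omega_p$ containing $w_0(p)$. Then there is a compactly supported $C^\infty$ map $w:O\times\R/\Z\to\R^2$ with $w(p,\tau)\in\Omega_p$ and $\int_0^1w(p,\tau)\,d\tau=0$.
\end{lemma}

\begin{lemma}\label{convex}
Let $e_1,e_2$ be continuous, everywhere independent vector fields on $\R^2$. Suppose that a $C^\infty$ diffeomorphism $h_0$ of $\R^2$ satisfies $\Abs{Dh_0(e_i)}_m\leq1$ for $i=1,2$. Then there is a $C^\infty$ diffeomorphism $h$ of $\R^2$ with $\Abs{Dh(e_i)}_m\asymp1$ for $i=1,2$.
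\end{lemma}

\begin{proof}
Every point has a bounded neighbourhood on which some constant linear form $\ell$ satisfies $1\leq\ell(e_i)\leq2$ for $i=1,2$. Choose a locally finite cover by such open sets $O_j$, of multiplicity at most $3$. Choose continuous functions $\chi_j:\R^2\to[0,1]$ with compact support in $O_j$, such that the sets $\{\chi_j=1\}$ cover the plane. Starting from $h_0$, we modify the map in $O_1,O_2,\dots$ in turn.

Let $h$ be the diffeomorphism before step $j$, and let $\mu(p)\leq M(p)$ be the two numbers $\Abs{Dh(e_i(p))}_m$. For $p\in O_j$ put $a_i=Dh(e_i)/\ell(e_i)$. Use the inner product $m_{h(p)}$, and let $\nu$ be the unit vector with $m(a_1,\nu)=m(a_2,\nu)>0$. Define $\Omega_p$ to be the set of $w\in\R^2$ such that, for $i=1,2$,
$$m(a_i+w,\nu)>0,\qquad\tfrac14\max(\mu,\chi_j)<\Abs{a_i+w}_m<4(M+1).$$
For such $w$ the vectors $a_1+w$ and $a_2+w$ are independent, being distinct points of a line which misses the origin.

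We have $\mu/2\leq\Abs{a_i}_m\leq M$, and $\Abs{a_i+t\nu}_m\geq\max(\Abs{a_i}_m,t)$ for $t\geq0$. So $\Omega_p$ contains the segment $\{t\nu\mid\chi_j\leq t\leq2(M+1)\}$. It also contains the closed half circle $\{\Abs w_m=2(M+1),\ m(w,\nu)\geq0\}$. Hence Lemma \ref{loop} applies with $w_0=\chi_j\nu$. Put
$$h'(p)=h(p)+\frac1n\int_0^{n\ell(p)}w(p,\tau)\,d\tau.$$
This agrees with $h$ outside a compact subset of $O_j$. As $n\to\infty$ we have, uniformly,
$$h'-h\to0,\qquad Dh'(e_i)-\ell(e_i)\bigl(a_i+w(p,n\ell(p))\bigr)\to0.$$
So for large $n$ the map $h'$ is a diffeomorphism with $\abs{h'-h}\leq1$, and on $O_j$
$$\tfrac14\max(\mu,\chi_j)\leq\Abs{Dh'(e_i)}_m\leq8(M+1).$$

Each point is affected by at most three steps, and $\chi_j=1$ there in one of them. The maps stabilize locally, and the limit satisfies the required bounds. It is a local diffeomorphism within Euclidean distance $3$ of $h_0$. So it is proper, and hence a diffeomorphism.
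\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
We first find a diffeomorphism $h_0$ such that the norm $\Abs{Dh_0}$, from the Euclidean metric to $m$, is bounded outside the half strip $B$ of Lemma \ref{top}. By isotopy extension on the circle, there is a diffeomorphism $h_1$ which preserves each circle about the origin and satisfies
$$h_1(\rho e^{i\vartheta})=-\rho e^{i(\vartheta-\pi)/\rho}\qquad(\rho\geq2,\ \ 1/\rho\leq\vartheta\leq2\pi-1/\rho).$$
Outside $B$, it has bounded derivative and takes values in the strip $\abs y\leq\pi$. Let $h_2(x,y)=(a(x),b(a(x))y)$. Choose first a smooth function $b>0$ so small that $\Abs{\partial_yh_2}_m\leq1$ on that strip, whatever $a$ is. Then choose a diffeomorphism $a$ of $\R$ so slow that $\Abs{\partial_xh_2}_m\leq1$ there. The map $h_0=h_2h_1$ satisfies $\Abs{Dh_0}\leq C$ outside $B$, for some $C>0$.

The function $f=\max(\Abs{Dh_0}-C,0)$ vanishes outside $B$. By Lemma \ref{top} (3),
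$$\Theta=C+\sum_{n\in\Z}f\circ G^n$$
is continuous. It is $G$-invariant and $\Theta\geq\Abs{Dh_0}$. Let $e_1,e_2$ be continuous vector fields of $\hat g$-norm $1/\Theta$ spanning the line fields $E^u,E^s$ of $G$. Since $\hat g\geq dx^2+dy^2$, Lemma \ref{convex} applies. It gives a diffeomorphism $h$ with
$$\Abs{Dh(v)}_m\asymp\Theta\Abs v_{\hat g}\qquad(v\in E^u\cup E^s).$$
By Lemma \ref{hyperbolic} and the invariance of $\Theta$, the map $hGh^{-1}$ satisfies \eqref{hyp} for $m$. Its invariant foliations are the images of those of $F_0$. Lemma \ref{top} completes the proof.
\end{proof}

\bigskip
{\sc Final remarks}. (1) The uniformity in the Main Theorem cannot be achieved for every $m$. Let $m$ be a smooth metric whose end is a flat half cylinder. Suppose that $F$ is Anosov for $m$, with $DF^{\pm1}$ bounded and uniformly continuous. The foliations then have flow boxes of uniform size, and by the Poincar\'e--Bendixson theorem a leaf crosses each box at most once. So the stable leaf through a base point $o$ reaches distance $\rho\geq1$ from $o$ within length $C\rho$. Every point at distance $\rho$ from $o$ is within bounded distance of the end of this arc. The same holds for the unstable leaf. Hence
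$${\rm dist}(o,F^{\pm n}(q))\leq C'e^{-\lambda n}{\rm dist}(o,q)+C_n$$
for all $q$ and both signs, which is impossible for large $n$.

(2) The product of our example with a hyperbolic linear map gives the analogue of properties (1)--(3) of the Main Theorem on $\R^n$, for every $n\geq2$ and every stable dimension from $1$ to $n-1$.

(3) We do not know whether the diffeomorphism in the Main Theorem can be chosen to preserve the Euclidean area.

\end{document}
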